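# Milli-Magnetic Monopole Dark Matter Beyond the Test-Particle Limit: Galactic Magnetic Fields and Merging Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monopoles of a Higgsed dark $U(1)$ acquire a small ordinary magnetic charge $Q_m$ through kinetic mixing $\varepsilon$. Existing Parker bounds on $Q_m$ treat them as test particles. We include the field of their flux tubes to all orders. The energy that the dark sector can gain in a static magnetic field is shown to be at most a fraction $\varepsilon^2$ of the field energy, for any monopole mass, coupling, ionized fraction and dark photon mass. An explicit solution attains this value. We extend the inequality to time-dependent fields and show that the monopoles do not drain flux from the interstellar gas. The published Galactic Parker bounds on this model therefore do not hold. The same collective field makes the two-stream instability of confined monopoles independent of the dark photon mass. Under stated conditions on the dark Higgs, the Bullet Cluster limit on massless dark plasmas then applies, giving $Q_m\lesssim5\times10^{-28}(\varepsilon/10^{-7})(M/10^4\,{\rm eV})$ for monopole masses $M\lesssim1$ GeV. This is stronger than the bound it replaces for $\varepsilon\lesssim10^{-5}$, and it requires no tunneling.

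## I. Introduction

Dark matter (DM) may belong to a sector with its own gauge forces. If one of them is a $U(1)$, its field strength can mix with that of electromagnetism [1],

$$\mathscr L\supset\frac{\varepsilon}{2}F_{\mu\nu}F_D^{\mu\nu}.\tag{1}$$

When the dark photon has a mass $m_D$, dark monopoles of charge $g_D$ are joined by flux tubes. Far from an ordinary current they respond to its field as if they had magnetic charge $\varepsilon g_D\equiv Q_mg$, where $g=4\pi/e$ [2–4]. They are known as milli-magnetically charged particles (mmCPs).

Graesser, Shoemaker and Tapia Arellano [5] applied Parker's argument [6] to mmCP DM. Requiring that accelerated monopoles not exhaust the Galactic field within a dynamo time, they found

$$Q_m<4.5\times10^{-26}\left(\frac{M}{10^4~{\rm eV}}\right),\tag{2}$$

with a weaker limit when bound pairs must first tunnel apart. From halo ellipticity they also obtained $\alpha_D\equiv g_D^2/4\pi\lesssim10^{-13}$ at $M=10^4$ eV. Graesser and Gustafson [7] recently extended the Parker bound to partially ionized halos and larger masses. Kobayashi and Perri [8] derived related bounds from seed and primordial fields.

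All of these calculations take the force on a monopole to be $gQ_m$ times the ordinary field. But a moving monopole leaves dark flux behind it, and that flux acts on the other monopoles with no factor of $\varepsilon$. In this paper we include this effect, and find that it has two consequences.

First, it shuts off the Parker effect. The energy loss behind Eq. (2) is the first term of a series whose expansion parameter, evaluated on that bound, is $0.02/\varepsilon$. We replace it with a sharp inequality that follows from Maxwell's equations alone.

Second, it keeps the collective force between monopoles long-ranged, even though the dark photon is massive. Streaming instabilities strongly constrain DM with a massless mediator [9–11]. Ref. [7] anticipated that they would also constrain ionized monopoles, but quoted the massless limit without deriving it for this model. We give that derivation for the confined phase, with the conditions it needs.

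Several ingredients are known. That flux tubes preserve the ordinary Bianchi identity was shown for single defects in Ref. [12], and the dark Higgs vacuum was studied as a type-II superconductor in Ref. [13]. Large conductivity is known to suppress the transfer of magnetic fields between mixed sectors [14], and an $\varepsilon^2$ saturation occurs in the response of electrically millicharged plasmas [15]. To our knowledge these ideas have not been applied to the Parker effect.

We first collect the field equations, then treat the Galactic field, and then turn to merging clusters. We close with the implications for other bounds. The main results are Eqs. (12), (14) and (22).

## II. mmCP Properties

### A. Fields and forces

We use Heaviside–Lorentz units and the basis of Eq. (1), in which ordinary matter couples only to $\mathbf E$ and $\mathbf B$. The field equations are those of Refs. [3, 5]:

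$$\partial_t\mathbf B+\nabla\times\mathbf E=0,\qquad\nabla\cdot\mathbf B=0,\tag{3a}$$

$$\partial_t\mathbf B_D+\nabla\times\mathbf E_D=-\mathbf K,\qquad\nabla\cdot\mathbf B_D=K^0,\tag{3b}$$

$$\nabla\times(\mathbf B-\varepsilon\mathbf B_D)-\partial_t(\mathbf E-\varepsilon\mathbf E_D)=\mathbf J,\tag{3c}$$

$$\nabla\times\mathbf B_{\rm eff}-\partial_t\mathbf E_{\rm eff}=\mathbf J_D,\tag{3d}$$

where

$$\mathbf B_{\rm eff}=\mathbf B_D-\varepsilon\mathbf B,\qquad\mathbf E_{\rm eff}=\mathbf E_D-\varepsilon\mathbf E.\tag{4}$$

Here $K^\mu$ is the dark monopole current and $\mathbf J$ is the ordinary current. The dark electric current $\mathbf J_D$ includes the Higgs supercurrent, which is the only place $m_D$ enters. A monopole feels the force

$$\pm g_D\,(\mathbf B_{\rm eff}-\mathbf v\times\mathbf E_{\rm eff}).\tag{5}$$

In the Higgs vacuum, far from ordinary currents, $\mathbf B_D=0$ and the force has the familiar magnitude $gQ_mB$.

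Eqs. (3) are linear in the fields and currents, so they hold exactly after averaging over many monopoles and flux tubes. All fields below are averaged in this way. The average of $\mathbf B_D$ need not vanish at distances beyond $m_D^{-1}$, because the condensate gathers dark flux into tubes without removing it.

### B. The dark plasma frequency

As in Ref. [5], the DM consists of equal numbers of monopoles and antimonopoles of mass $M$, with total mass density $\rho$. If a fraction $f$ is ionized, the dark plasma frequency is

$$\omega_D=\frac{g_D\sqrt{f\rho}}{M}\simeq2\times10^{-13}~{\rm eV}\;f^{1/2}\left(\frac{\alpha_D}{10^{-13}}\right)^{1/2}\left(\frac{10^4~{\rm eV}}{M}\right).\tag{6}$$

Here and in Sec. III we use the Galactic parameters of Ref. [5]: $\rho=0.3~{\rm GeV/cm^3}$, $v=200$ km/s, $B=3~\mu$G, coherence length $\ell=0.3$ kpc, and $\tau_{\rm dyn}=10^8$ yr.

## III. mmCPs in Galactic Magnetic Fields: The Parker Effect to All Orders

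### A. A uniform field

Consider the setting from which Eq. (2) is obtained: a uniform nonrelativistic monopole plasma in a uniform static field, with the tension of a single tube negligible. Initially $\mathbf B_D=\mathbf E_D=\mathbf K=0$. All curls vanish, so Eqs. (3b) and (5) give

$$\partial_t\mathbf B_{\rm eff}=-\mathbf K,\qquad\partial_t\mathbf K=\omega_D^2\,\mathbf B_{\rm eff}.\tag{7}$$

Hence $\mathbf B_{\rm eff}=-\varepsilon\mathbf B\cos\omega_Dt$. Each monopole receives an impulse $\mp\varepsilon g_D\mathbf B\sin(\omega_Dt)/\omega_D$. The part of the energy change that is linear in the impulse cancels between the two charges, leaving a mean gain

$$\langle\Delta E\rangle=\frac{(gQ_mB)^2}{2M}\,\frac{\sin^2\omega_Dt}{\omega_D^2}.\tag{8}$$

For $\omega_Dt\ll1$ and $t=\ell/v$, this is exactly the expression used in Refs. [5, 7]. Multiplying by the number density $f\rho/M$, however, gives an energy per volume

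$$\varepsilon^2\,\frac{B^2}{2}\,\sin^2\omega_Dt.\tag{9}$$

The acceleration ends once the tubes laid down by the monopoles carry a mean field $\varepsilon\mathbf B$.

Eq. (2) is the condition $\varepsilon^2\omega_D^2<v/(12\pi\ell\tau_{\rm dyn})$. Throughout the region it would exclude,

$$\frac{\omega_D\ell}{v}\ge\frac1\varepsilon\sqrt{\frac{\ell}{12\pi v\tau_{\rm dyn}}}\simeq\frac{0.02}{\varepsilon}.\tag{10}$$

With the same inputs, the bound of Ref. [7] gives $0.14/\varepsilon$ for every $f$. At the fiducial point of Ref. [5], $M=10^4$ eV and $\alpha_D=10^{-13}$, Eq. (2) is saturated by $\varepsilon\simeq2\times10^{-18}$. The quantity that had to be small is then about $10^{16}$.

### B. Arbitrary fields

In a real galaxy the oscillation is damped, fresh monopoles keep arriving, and tubes move and reconnect. None of this restores the test-particle result.

Let $\|\cdot\|$ be the $L^2$ norm over a periodic box, or over all space for fields that fall off at infinity. Define the initial magnetic energy and the net work done on the dark sector,

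$$U=\tfrac12\|\mathbf B(0)\|^2,\qquad W(t)=\int_0^tdt'\!\int d^3x\,(\mathbf K\cdot\mathbf B_{\rm eff}+\mathbf J_D\cdot\mathbf E_D).\tag{11}$$

Suppose that initially $\mathbf E_D=0$ and $\|\mathbf B_{\rm eff}\|\le\varepsilon\|\mathbf B\|$. This includes the state $\mathbf B_D=0$ assumed in Refs. [5, 7]. We prove in Appendix A that, for a static ordinary field of any geometry,

$$\boxed{W(t)\le\varepsilon^2U\quad\text{for all }t.}\tag{12}$$

By Eq. (9) the constant cannot be lowered. The proof uses no equation of motion for $\mathbf K$ or $\mathbf J_D$. It therefore covers tunneling, collisional ionization, pair creation, dark radiation and a strongly coupled Higgs sector.

A changing field can pump energy into the dark sector. To bound this, define the total variation of the ordinary field,

$$N(t)=\frac{1}{\|\mathbf B(0)\|}\left[\|\mathbf E(t)\|+\int_0^tdt'\,\|(\partial_t\mathbf E,\partial_t\mathbf B)\|\right].\tag{13}$$

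We also let the DM generate dark fields from its own energy, up to an amount $R\ge0$, so that $W\ge-R$ at all times. The energy $L$ passed to the dark sector by ordinary fields and matter then obeys (Appendix A)

$$\boxed{\frac{L(t)}{U}\le\varepsilon^2N^2+2\varepsilon N\sqrt{\varepsilon^2+R/U}.}\tag{14}$$

A field that simply decays has $N\simeq1$. For $R=0$ it can give up only about $3\varepsilon^2U$, so the monopoles cannot be the cause of its decay.

For the Milky Way we make generous choices. Let the large-scale field change completely every $\ell/v$ for $10^{10}$ yr, so that $N\simeq7\times10^3$. In the homogeneous model of Ref. [5], let the entire kinetic energy of the DM be available, so that $R/U=\rho v^2/B^2\simeq300$. Parker's criterion requires a loss of $U$ in each dynamo time, or $L/U\gtrsim100$. By Eq. (14) this is impossible unless

$$\varepsilon\gtrsim4\times10^{-4},\tag{15}$$

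whatever the values of $g_D$, $M$, $m_D$ and $f$. The weakest upper limit on the mixing quoted in Ref. [5] is $10^{-4}$.

### C. The dynamo equation

Parker's mechanism is absent at larger mixing as well. Ordinary monopoles compete with the dynamo because their current appears in Faraday's law, but Eq. (3a) contains no such current. The mass-basis field $\mathbf B-\varepsilon\mathbf B_D$ does have the magnetic current $-\varepsilon\mathbf K$. Electrons also couple to the flux in the tubes, however, and the two changes cancel.

For gas with velocity $\mathbf u$ and resistivity $\eta$, Ohm's law $\mathbf E+\mathbf u\times\mathbf B=\eta\mathbf J$ together with Eqs. (3a) and (3c) gives

$$\partial_t\mathbf B=\nabla\times(\mathbf u\times\mathbf B)-\nabla\times[\eta(\nabla\times\mathbf B-\partial_t\mathbf E)]+\varepsilon\nabla\times[\eta(\nabla\times\mathbf B_D-\partial_t\mathbf E_D)].\tag{16}$$

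The dark fields appear only multiplied by the microscopic resistivity, $\eta\sim10^7~{\rm cm^2/s}$ at $10^4$ K [16]. Turbulent diffusion arises from the first term and does not enhance them. Even if the dark fields held the full DM energy density, the last term would act on a wavelength $\ell$ only after a time

$$\frac{(\ell/2\pi)^2}{\eta}\,\frac{B}{\varepsilon\sqrt{2\rho}}\sim\frac{2\times10^{21}~{\rm yr}}{\varepsilon}.\tag{17}$$

This exceeds $\tau_{\rm dyn}$ by at least thirteen orders of magnitude. What remains is a mechanical force on the gas, whose work is included in Eq. (14).

## IV. Self-Interaction Bounds from Collective Modes

We now consider the Bullet Cluster. Following Ref. [10], we take $\rho=0.035~{\rm GeV/cm^3}$, a relative velocity $v_0=3000$ km/s, and a crossing time of $1.07\times10^8$ yr. The field strength available from the streaming motion is $F_*=\sqrt\rho\,v_0\simeq5\times10^{-6}~{\rm eV}^2$.

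Unlike Sec. III, this section needs a model of the dark sector. As in Ref. [5], we take $\alpha_D\ll v_0$ and $m_D\le10^{-10}$ eV, include no dark radiation, and treat the condensate classically. The last is an assumption, since the dark electric coupling is large.

### A. Ionization

Pairs whose size exceeds the interparticle distance already form a plasma [5]. Smaller pairs are ionized by collisions [7], at a rate we estimate conservatively as follows.

A momentum transfer $q>2\alpha_DM$ to one constituent supplies, on average, more than four times the binding energy. The Rutherford cross section for this is $\pi/(M^2v^2)$, and two colliding bound states offer four pairs of constituents. For relative velocities $v\lesssim v_0$,

$$\Gamma_{\rm ion}\simeq\frac{2\pi\rho}{M^3v}\gtrsim8~{\rm Gyr}^{-1}\left(\frac{\rm GeV}{M}\right)^3.\tag{18}$$

We therefore set $f=1$ for $M\lesssim1$ GeV.

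Each monopole also feels the tension of its own tube, $T\simeq\alpha_Dm_D^2\ln(m_H/m_D)$, where $m_H$ is the dark Higgs mass. Since $T/(g_DF_*)\lesssim10^{-14}$, we neglect it against the collective force.

### B. The two-stream instability

For electrically charged DM, a mediator mass multiplies the plasma response by $k^2/(k^2+m_D^2)$. This removes the two-stream instability of warm beams once $m_D\gg\omega_D/v_0$ [9]. At the couplings probed in Ref. [10], $\omega_D/v_0\sim10^{-24}$ eV. The Yukawa potential between monopoles would thus suggest that the limit is lost for both benchmarks of Ref. [5], $m_D=10^{-20}$ and $10^{-10}$ eV.

Monopoles behave differently because their Gauss law, $\nabla\cdot\mathbf B_{\rm eff}=K^0$, has no mass term. We show in Appendix B that modes $e^{st+i\mathbf k\cdot\mathbf x}$ along the merger axis satisfy

$$D(s,\mathbf k)\equiv1+\omega_D^2\int d^3v\,\frac{f_0(\mathbf v)}{(s+i\mathbf k\cdot\mathbf v)^2}=0,\tag{19}$$

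where $f_0$ is the normalized velocity distribution. This is the dispersion relation of an unscreened plasma, and it holds for any $m_D$. Oblique modes obey it up to corrections of order $v_0^2$.

For two equal beams with velocity dispersion $1000$ km/s, close to the least favorable case of Ref. [10], Appendix B gives a growth rate above $0.025\,\omega_D$. Zero-point fluctuations alone provide a seed of energy density $\sim\omega_D^4/v_0^3$. At the limiting coupling found below, they reach $F_*$ after about 100 e-foldings. This takes at most about $4\times10^3/\omega_D$, while the crossing time is $5\times10^4/\omega_D$.

### C. Transverse modes

Most of the slowing found in Ref. [10] comes from Weibel modes. For monopoles these carry a dark electric field, which the condensate could screen. But a condensate can carry only a limited current.

We require that the plasma fields stay below the upper critical field, so that they neither restore the symmetry nor create Higgs quanta. From Appendix C, this means

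$$F_*\ll\frac{g_Dm_H^2}{4\pi}.\tag{20}$$

Then $\mathbf J_D$ is a supercurrent, limited by the depairing value $J_c\simeq0.043\,g_Dm_D^2m_H$.

Weibel fields evolve at a rate $\sim v_0\omega_D$, so the terms on the left of Eq. (3d) are of order $v_0\omega_DF_*$. The relative size of the supercurrent is at most

$$\delta=\frac{J_c}{v_0\omega_DF_*}\simeq0.043\,\frac{m_D^2m_HM}{\rho v_0^2}\simeq2\times10^{-18}\left(\frac{m_D}{10^{-20}~{\rm eV}}\right)^2\left(\frac{m_H}{\rm GeV}\right)\left(\frac{M}{10^4~{\rm eV}}\right).\tag{21}$$

For $\delta\ll1$ the condensate can screen only very small perturbations. The oblique two-stream modes grow regardless, and they seed transverse fields above that level.

We may then drop $\mathbf J_D$. The substitution $(\mathbf B_{\rm eff},\mathbf E_{\rm eff},\mathbf K)\to(\mathbf E,-\mathbf B,\mathbf J)$ turns the dark field equations and the force (5) into the Vlasov–Maxwell system of a pair plasma with a massless photon. Both $m_D$ and $\varepsilon$ have disappeared.

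### D. The resulting bound

DeRocco and Giffin simulated exactly this system [10]. They excluded couplings for which 73% of the particles are deflected within 1% of the crossing time, a fraction equivalent to $\sigma/m=4~{\rm cm^2/g}$. The weakest of their four runs limits the charge to $2.0\times10^{-14}(m/{\rm GeV})$ for particles of mass $m$. Ref. [11] finds a stronger limit with less conservative inputs. For mmCPs we obtain

$$\boxed{\alpha_D\lesssim3\times10^{-39}\left(\frac{M}{10^4~{\rm eV}}\right)^2,\qquad Q_m\lesssim5\times10^{-28}\left(\frac{\varepsilon}{10^{-7}}\right)\left(\frac{M}{10^4~{\rm eV}}\right).}\tag{22}$$

More precisely, any larger coupling is excluded if $M\lesssim1$ GeV, Eq. (20) holds, and $\delta\ll1$. Eq. (20) holds all the way down to the limit (22) when $m_H\gg20~{\rm MeV}\,(10^4~{\rm eV}/M)^{1/2}$.

At $M=10^4$ eV the limit on $\alpha_D$ is 25 orders of magnitude below the ellipticity bound. At fixed mixing, the limit on $Q_m$ is about $10^5\varepsilon$ times Eq. (2). It is thus a hundred times stronger at $\varepsilon=10^{-7}$, and the gain is larger where Ref. [5] is limited by tunneling.

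Ref. [5] focused on Coulombic pairs, with $m_D\ll\alpha_DM$. This is compatible with Eq. (22) only for $m_D\ll3\times10^{-20}~{\rm eV}\,(M/{\rm GeV})^3$. Our two conditions hold for every Coulombic coupling when

$$F_*^{1/2}\left(\frac{4\pi M}{m_D}\right)^{1/4}\ll m_H\ll\frac{23\,\rho v_0^2}{m_D^2M}.\tag{23}$$

At $M=10^4$ eV this window runs from 14 eV to 6 MeV for $m_D=10^{-10}$ eV, and from 4 keV to $6\times10^{17}$ GeV for $m_D=10^{-20}$ eV. Within it, the entire Coulombic regime is excluded, however small $Q_m$ is.

## V. Magnetar and Other Independent Bounds

- **Magnetars.** The bound of Ref. [3] takes a static field and requires that pair-produced mmCPs not carry off its energy. In that setting Eq. (12) limits the loss to a fraction $\varepsilon^2$, so the bound does not follow. A rotating star has large $N$ and needs a separate calculation.

- **Seed and primordial fields.** The bounds of Ref. [8] rely on a magnetic current in Faraday's law. When the small charge arises from Eq. (1), Eq. (3a) shows that the field coupled to the plasma has no such current. We have not redone the cosmological evolution.

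- **Ordinary monopoles.** These have no physical flux tube and do source Eq. (3a). Their Parker bounds [6, 17] are unaffected.

- **Limits on the mixing.** Any independent limit on $\varepsilon$ can be inserted in Eq. (22). We have compared bounds at fixed $\varepsilon$ because a dense network of tubes may alter limits derived in the Higgs vacuum.

## VI. Conclusion

We have included the back-reaction of dark flux in the dynamics of mmCP dark matter. It limits the energy gained in a static magnetic field to a fraction $\varepsilon^2$ of the field energy, and it leaves no Parker term in the dynamo equation. The inequalities (12) and (14) are exact consequences of the field equations used in earlier work.

The same flux keeps the streaming instability unscreened, which leads to Eq. (22). That bound is conditional: it uses the simulations of Ref. [10] and the classical critical current of the condensate.

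We have not established it for a Higgs light enough to violate Eq. (20), which includes the BPS point $m_H=m_D$. The two-stream instability persists there, but its nonlinear outcome is unknown. We also have no replacement for the Parker bound at small ionized fraction. For $\varepsilon\gtrsim10^{-5}$, charges between Eqs. (2) and (22) are not excluded by either argument.

## Appendix A: Proof of the energy inequalities

Eqs. (3a), (3b) and (3d) give

$$\partial_t\mathbf B_{\rm eff}=-\nabla\times\mathbf E_D-\mathbf K-\varepsilon\,\partial_t\mathbf B,\qquad\partial_t\mathbf E_D=\nabla\times\mathbf B_{\rm eff}-\mathbf J_D+\varepsilon\,\partial_t\mathbf E.\tag{A1}$$

Take the scalar product of the first with $\mathbf B_{\rm eff}$ and of the second with $\mathbf E_D$, then add and integrate. The curl terms form a total divergence. With $X=\|(\mathbf E_D,\mathbf B_{\rm eff})\|$,

$$\frac{d}{dt}\left(\frac{X^2}{2}+W\right)=\varepsilon\int d^3x\,(\mathbf E_D\cdot\partial_t\mathbf E-\mathbf B_{\rm eff}\cdot\partial_t\mathbf B).\tag{A2}$$

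For a static ordinary field the right side vanishes. Then $W\le X(0)^2/2\le\varepsilon^2U$, which is Eq. (12).

In general, set $Y^2=X^2+2(W+R)$, so that $Y\ge X$. We may take $Y>0$ by increasing $R$ infinitesimally. The Cauchy–Schwarz inequality applied to Eq. (A2) gives $Y\dot Y\le\varepsilon Y\|(\partial_t\mathbf E,\partial_t\mathbf B)\|$. Integrating and using Eq. (13),

$$Y(t)+\varepsilon\|\mathbf E(t)\|\le Y(0)+\varepsilon N\sqrt{2U}.\tag{A3}$$

Next, Eqs. (3c) and (3d) combine to give

$$(1-\varepsilon^2)(\nabla\times\mathbf B-\partial_t\mathbf E)=\mathbf J+\varepsilon\mathbf J_D.$$

The ordinary field energy is thus $\tfrac12(1-\varepsilon^2)\|(\mathbf E,\mathbf B)\|^2$. By Poynting's theorem, these fields and ordinary matter together lose energy at the rate $\dot L=\varepsilon\int d^3x\,\mathbf J_D\cdot\mathbf E$.

The effective fields obey Maxwell's equations with sources $\mathbf J_D$ and $\mathbf K$. With $Z=\|(\mathbf E_{\rm eff},\mathbf B_{\rm eff})\|$, their Poynting theorem is

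$$\frac{d}{dt}\frac{Z^2}{2}=-\int d^3x\,(\mathbf K\cdot\mathbf B_{\rm eff}+\mathbf J_D\cdot\mathbf E_{\rm eff})=\dot L-\dot W.\tag{A4}$$

Hence $L=W+[Z^2-Z(0)^2]/2$. The triangle inequality gives $Z\le X+\varepsilon\|\mathbf E\|$, and $Z(0)\ge X(0)$ because $\mathbf E_D(0)=0$. Using $X\le Y$ and then Eq. (A3),

$$L\le\tfrac12\left(Y+\varepsilon\|\mathbf E\|\right)^2-\tfrac12Y(0)^2\le\varepsilon N\sqrt{2U}\,Y(0)+\varepsilon^2N^2U.\tag{A5}$$

Since $Y(0)^2\le2\varepsilon^2U+2R$, Eq. (14) follows.

## Appendix B: Dispersion relation for confined monopoles

Let both charges have the distribution $f_0$, symmetric about the merger axis. Let $h$ be the charge-weighted perturbation, so that $K^0=\int h\,d^3v$. The linearized Vlasov equation is

$$(s+i\mathbf k\cdot\mathbf v)\,h=-\omega_D^2\,(\mathbf B_{\rm eff}-\mathbf v\times\mathbf E_{\rm eff})\cdot\partial_{\mathbf v}f_0.\tag{B1}$$

Inserting this in $i\mathbf k\cdot\mathbf B_{\rm eff}=K^0$ and integrating by parts gives

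$$D(s,\mathbf k)\,\mathbf k\cdot\mathbf B_{\rm eff}=\omega_D^2\int d^3v\,f_0\,\frac{\mathbf k\cdot(\mathbf v\times\mathbf E_{\rm eff})}{(s+i\mathbf k\cdot\mathbf v)^2}.\tag{B2}$$

Take $\mathbf k$ and $\mathbf B_{\rm eff}$ along the axis. By symmetry $\mathbf K$ is also along the axis. All curls vanish, and $\mathbf E_{\rm eff}=\mathbf J_D=0$ solves the remaining equations. No mean supercurrent is excited, and Eq. (19) follows.

For oblique modes we neglect $\varepsilon$ and write the transverse response of the condensate and tubes as $\mathbf J_D=\Sigma(s,k)\mathbf E_{\rm eff}$. We assume only that it is passive, ${\rm Re}\,\Sigma\ge0$ for ${\rm Re}\,s>0$. The London response $\Sigma=m_D^2/s$ is an example. Maxwell's equations give

$$\mathbf E_{\rm eff}=-\frac{i\mathbf k\times\mathbf K}{k^2+s(s+\Sigma)},\qquad|\mathbf E_{\rm eff}|\le\frac{|s|}{{\rm Re}\,s}\,\frac{|\mathbf K|}{k}.\tag{B3}$$

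The inequality follows from $|k^2+s(s+\Sigma)|\ge|s|\,{\rm Re}(k^2/s)$. Two-stream modes have $k\sim\omega_D/v_0$ and $|\mathbf K|\lesssim\omega_D|\mathbf B_{\rm eff}|$. The right side of Eq. (B2) is therefore of relative order $v_0^2$, for any such $\Sigma$.

For two equal Maxwellians with drifts $\pm v_0/2$ and dispersion $\sigma$, set $a=v_0/2\sigma$ and $y=s/k\sigma$. Writing $(s+ikv)^{-2}=\int_0^\infty t\,e^{-(s+ikv)t}dt$ turns Eq. (19) into

$$\frac{k^2\sigma^2}{\omega_D^2}=G(y)\equiv-\int_0^\infty d\tau\,\tau\cos(a\tau)\,e^{-\tau^2/2-y\tau}.\tag{B4}$$

Each $y>0$ with $G(y)>0$ gives a growing mode with $s=y\sqrt{G(y)}\,\omega_D$. For $a=1.5$,

$$G(0)=\sqrt2\,a\,{\rm Daw}(a/\sqrt2)-1=0.128,\qquad G'(0)=\sqrt{\pi/2}\,(1-a^2)\,e^{-a^2/2}=-0.509,$$

where Daw is Dawson's integral. Also $|G''|\le\int_0^\infty\tau^3e^{-\tau^2/2}d\tau=2$. Taylor's theorem gives $G(0.1)\ge0.067$, and hence $s>0.025\,\omega_D$.

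## Appendix C: Critical field and current of the condensate

We adapt the standard Ginzburg–Landau results [18]. Let the Higgs field have charge $e_H$ and potential $\frac\lambda2(|\phi|^2-v_D^2)^2$, so that $m_D^2=2e_H^2v_D^2$ and $m_H^2=2\lambda v_D^2$. We assign one flux quantum to each monopole, $e_Hg_D=2\pi$. Two quanta would halve both critical values.

The symmetric phase becomes stable when the lowest Landau level, $e_HB_D$, exceeds $\lambda v_D^2$. The upper critical field is therefore $m_H^2/2e_H=g_Dm_H^2/4\pi$, as used in Eq. (20). An electric field of the same order is the threshold for unsuppressed pair creation.

Now consider a neutral condensate that varies slowly on the scale $m_H^{-1}$, with gauge-invariant phase gradient $p$. Minimizing its energy gives $|\phi|^2=v_D^2(1-2p^2/m_H^2)$, so that

$$J_D=2e_H|\phi|^2p=\frac{m_D^2}{e_H}\,p\left(1-\frac{2p^2}{m_H^2}\right).\tag{C1}$$

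The maximum occurs at $p^2=m_H^2/6$ and equals

$$J_c=\sqrt{\frac{2}{27}}\,\frac{g_Dm_D^2m_H}{2\pi}\simeq0.043\,g_Dm_D^2m_H.\tag{C2}$$

A condensate driven harder sheds vortices rather than carrying more current [13, 18]. Mobile tubes that are already present relax the current sooner, so Eq. (21) is conservative.
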